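# Capacity Region and Duality of the $K$-User Parallel Relay MAC and BC with Linear Relaying

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider two hop multiple access (MAC) and broadcast (BC) channels in which parallel relays forward linear functions of their received blocks. Jafar and Gomadam found the MAC capacity region for two users, real scalar relay gains and a total relay power constraint. Keeping their fixed source powers, we find the capacity region of the real MAC for any number $K$ of users, over all linear relay operations, under total or individual relay power constraints. It is described by one convex program and is achieved with real orthogonal designs.

Under a total power constraint we determine exactly which block lengths suffice for $K$ users. The scalar gain region is always convex for two users, as Jafar and Gomadam expected, but not for three. Scalar gains lose at most 0.92 bit of weighted sum rate, and this bound is tight. For complex channels the worst case gap to the convex program is exactly Euler's constant, even with unlimited block length.

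Duality gives the BC region under orthogonal relaying. With unrestricted power control, time shared scalar gains are within 1.54 bits of all linear relaying for the two user MAC and BC. For the three user MAC the gap is unbounded.

## 1 Introduction

MAC-BC duality is useful because the multiple access side is usually the easier one to solve. For amplify and forward (AF) relay networks, Jafar and Gomadam [1] established both the duality and a solution of the multiple access side. They showed that the two user parallel AF relay MAC and BC are duals when the source and relay powers are exchanged, and they described the MAC region by a one parameter family of relay gains. They expected this region to be convex without time sharing, and they left the optimization of complex gains open.

The duality has since been extended to multiple antennas, many hops and many sources and destinations [2]–[5]. Less is known about the region after the relays are optimized. The single user gains are due to Maric and Yates [6], and Xu and Kim [7] showed that time shared AF is the best linear strategy for the single user diamond network. Liu and Cai [8] study the two source MAC asymptotically, and [9] shows that time division can help with a multiple antenna relay. For general networks, the algorithms of [5] find stationary points.

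Our constructions draw on the beamforming literature. Orthogonal designs [10] were brought to relay networks by Jing and Jafarkhani [11], and were used for receive combining in [12]. They realize semidefinite relaxations of rank two in relay multicasting [13], [14], and of higher rank in downlink beamforming [15]. Wu, Li, So and Ma [16] showed that random relay gains come within 0.83 bit of the relaxation in multicasting.

This paper has two objectives. The first is the capacity region of the $K$ user MAC over all linear relay operations (Theorem 1), together with the exact memory that it requires and the exact price of doing without memory (Theorems 2–4). The second is to carry these results to sources with power control and to the BC (Theorems 5–7).

## 2 Single User Parallel Relay Channel

One user is enough to introduce the relay operation that we need. Relay $i\in\{1,\dots,N\}$ has real incoming gain $f_i$ and outgoing gain $g_i$. It collects $n$ symbols and multiplies them by an $n\times n$ matrix $D_i$. There is no direct link, so the delay is harmless.

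Write $n=2^{4a+b}m$ with $m$ odd and $0\le b\le3$, and let $\rho(n)=8a+2^b$. The Hurwitz–Radon theorem (see [10]) states that real $n\times n$ matrices $O_1,\dots,O_r$ satisfying
$$O_lO_m^T+O_mO_l^T=2\delta_{lm}I \tag{1}$$
exist if and only if $r\le\rho(n)$.

Let $X=\Xi\Xi^T$, where $\Xi$ is $N\times r$, and put $D_i=\sum_m\Xi_{im}O_m$. For every $c\in\mathbb R^N$,
$$\Big(\sum_ic_iD_i\Big)\Big(\sum_ic_iD_i\Big)^T=(c^TXc)\,I. \tag{2}$$
We call this *orthogonal relaying with Gram matrix $X$*.

With source power $P$, unit noise and $a=(g_if_i)_i$, the destination sees a scalar channel with SNR $Pa^TXa/(1+\sum_ig_i^2X_{ii})$. Scalar AF is the case where $X$ has rank one. This suffices for one user, but several users may need a higher rank.

## 3 Parallel Relay MAC and BC

### 3.1 Symbol Definitions and Notation

| Symbol | MAC | Dual BC |
|---|---|---|
| $f_{ki}$ | gain from source $k$ to relay $i$ | gain from relay $i$ to destination $k$ |
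| $g_i$ | gain from relay $i$ to the destination | gain from the source to relay $i$ |
| $P_k$ | power of source $k$ | |
| $P$ | $\sum_kP_k$ | total relay power |
| $P_R$ | total relay power | source power |

The field $\mathbb F$ is $\mathbb R$ or $\mathbb C$, with $\eta=1/2$ or $\eta=1$ respectively. All noises are independent white Gaussian of unit power, and logarithms are natural.

For $n\times n$ matrices let $\tau(A)=\frac1n\operatorname{Tr}A$, so that $\tau\log A=\frac1n\log\det A$. We write $a_k=(g_if_{ki})_i$, $b_i=1+\sum_kP_k|f_{ki}|^2$, and $R(S)=\sum_{k\in S}R_k$.

### 3.2 The MAC Model

The destination receives $\sum_kH_kx_k$ plus noise of covariance $\Omega$, where
$$H_k=\sum_ig_if_{ki}D_i,\qquad \Omega=I+\sum_i|g_i|^2D_iD_i^*.$$
The block covariance of source $k$, averaged over its code, is at most $P_kI$. As in [1], relay power is charged at the nominal source powers. Section 4.5 removes these restrictions.

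Groups $\mathcal G_1,\dots,\mathcal G_J$, which together cover all relays, have budgets $\Gamma_j>0$:
$$\sum_{i\in\mathcal G_j}b_iD_iD_i^*\preceq\Gamma_jI. \tag{3}$$
Individual constraints correspond to singleton groups. A total constraint is $J=1$, $\Gamma_1=P_R$, and with $n=1$ this is the model of [1].

For fixed relay matrices the channel is a Gaussian vector MAC. Its capacity region is the polymatroid
$$R\ge0,\qquad R(S)\le\eta\,\tau\log\Big(I+\Omega^{-1}\sum_{k\in S}P_kH_kH_k^*\Big)\quad\text{for all }S. \tag{4}$$
Let $\mathcal C_n$ be the union of (4) over all relay matrices satisfying (3). Time sharing is included, through block diagonal matrices of larger size.

### 3.3 Normalized Form

Under a total constraint, define
$$v_{ki}=\frac{\sqrt{P_kP_R}\,g_if_{ki}}{\sqrt{b_i+P_R|g_i|^2}},\qquad U_i=\sqrt{b_i/P_R+|g_i|^2}\;\Omega^{-1/2}D_i,\qquad U(v)=\sum_iv_iU_i.$$
Then (3) gives $\sum_iU_iU_i^*\preceq I$, and (4) becomes
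$$R(S)\le\eta\,\tau\log\Big(I+\sum_{k\in S}U(v_k)U(v_k)^*\Big). \tag{5}$$
Every family of vectors $v_k$ comes from a channel: take $P_k=P_R=1$, $f_{ki}=\sqrt2v_{ki}$ and $g_i=\sqrt{b_i}$.

## 4 Capacity and Relay Optimization for the Parallel Relay MAC

### 4.1 The Capacity Region

Let $\mathcal X$ be the set of $N\times N$ matrices $X\succeq0$ over $\mathbb F$ with $\sum_{i\in\mathcal G_j}b_iX_{ii}\le\Gamma_j$ for all $j$. Define
$$s_k(X)=\frac{P_k\,a_k^TX\bar a_k}{1+\sum_i|g_i|^2X_{ii}},\qquad \mathcal P(s)=\Big\{R\ge0:\ R(S)\le\eta\log\Big(1+\sum_{k\in S}s_k\Big)\ \ \forall S\Big\},$$
and
$$\mathcal C^\star=\bigcup_{X\in\mathcal X}\mathcal P(s(X)).$$

**Theorem 1.**

(a) *Over either field, $\mathcal C^\star$ is compact and convex, and $\mathcal C_n\subset\mathcal C^\star$ for every $n$.*

(b) *For real channels, $\mathcal C^\star$ is the capacity region over all linear relay operations. More precisely, let $r$ be the largest integer with $r\le N$ and $r(r+1)/2\le K+J-1$. Whenever $\rho(n)\ge r$, orthogonal relaying achieves $\mathcal C_n=\mathcal C^\star$.*

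(c) *For real channels, suppose that (3) is required only on average, that is, after applying $\tau$. Then the capacity region over all $n$ is the closure of the set of $R\ge0$ satisfying*
$$R(S)\le\sum_m\frac{\theta_m}2\log\Big(1+\sum_{k\in S}s_k(X_m)\Big)\quad\forall S$$
*for some finite probability vector $\theta$ and some $X_m\succeq0$ with $\sum_m\theta_mX_m\in\mathcal X$.*

The proof is in Appendix A.1. From here on, the relays have a total power constraint.

### 4.2 Relay Optimization

The proof of Theorem 1 shows that the feasible SNR vectors are
$$s_k=v_k^TZ\bar v_k,\qquad Z\succeq0,\quad \operatorname{Tr}Z\le1. \tag{6}$$
Scalar gains correspond to $Z=uu^*$ with $\|u\|\le1$.

Let $h_n(\mu)$ and $h^\star(\mu)$ be the maxima of $\sum_k\mu_kR_k$ over $\mathcal C_n$ and $\mathcal C^\star$. We order the users so that $\mu_1\ge\dots\ge\mu_K\ge\mu_{K+1}=0$, and put $w_j=\mu_j-\mu_{j+1}$. On a polymatroid with rank function $F$, the maximum is $\sum_jw_jF(\{1,\dots,j\})$. Hence, with $M_j=\sum_{k\le j}\bar v_kv_k^T$,
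$$\frac{h^\star(\mu)}{\eta}=\max_Z\sum_jw_j\log(1+\operatorname{Tr}M_jZ)=\min_{t>0}\Big\{\lambda_{\max}\Big(\sum_jt_jM_j\Big)+\sum_j\Big(t_j-w_j+w_j\log\frac{w_j}{t_j}\Big)\Big\}. \tag{7}$$
The sums run over the $j$ with $w_j>0$. The second equality follows from the minimax theorem and the identity $w\log(1+s)=\min_{t>0}\{t(1+s)-w+w\log(w/t)\}$.

Thus a convex program in at most $K$ variables replaces the two simultaneous equations of [1].

### 4.3 Block Length and Convexity

**Theorem 2.** *The equality $\mathcal C_n=\mathcal C^\star$ holds for every real $K$ user channel if and only if*
$$K<\tfrac12(\rho(n)+1)(\rho(n)+2).$$
*Otherwise there is a channel for which even the convex hull of $\mathcal C_n$ is strictly smaller than $\mathcal C^\star$.*

So block lengths $1,2,4,8,16$ suffice for up to $2,5,14,44,54$ users respectively. The shortest block that suffices for all $K$ user channels has $\log_2n=\sqrt{K/2}+O(1)$.

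The next theorem settles the convexity question of [1].

**Theorem 3.** *The scalar gain region $\mathcal C_1$ is convex for every real channel if and only if $K\le2$. It is convex for every complex channel if and only if $K\le3$. In these cases $\mathcal C_1=\mathcal C^\star$.*

Theorems 2 and 3 are proved in Appendices A.2 and A.3.

### 4.4 Scalar Gains and Complex Channels

Let $\gamma$ be Euler's constant. Put $\delta_{\mathbb R}=(\gamma+\log2)/2$, about 0.916 bit, and $\delta_{\mathbb C}=\gamma$, about 0.833 bit. From now on, weights are normalized by $\max_k\mu_k=1$.

**Theorem 4.**

(a) *For every channel and every $\mu$, we have $h_1(\mu)\ge h^\star(\mu)-\delta_{\mathbb F}$.*

(b) *Both constants are the best possible. Taking suprema over all $K$, $N$, channels and weights,*
$$\sup\,(h^\star-h_1)=\delta_{\mathbb R}\quad\text{over }\mathbb R,\qquad \sup\,\Big(h^\star-\sup_nh_n\Big)=\delta_{\mathbb C}\quad\text{over }\mathbb C.$$

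(c) *Given rational data, finding a number in $[h_1(\mu)-\delta,\,h_1(\mu)]$ takes polynomial time for each fixed $\delta>\delta_{\mathbb F}$. It is NP-hard for each fixed $\delta<\delta_{\mathbb F}$.*

The proof is in Appendix A.4. Part (a) uses the Gaussian randomization of [16], and part (c) is a reduction from [17]. By part (b), memory removes the whole gap over $\mathbb R$, but removes none of the worst case gap over $\mathbb C$. The complex statement concerns complex linear relays, and does not cover relays that conjugate their inputs.

### 4.5 Power Control

Now consider real channels with arbitrary source covariances $Q_k$, and charge the relays for the power that they actually send:
$$\tau(Q_k)\le P_k,\qquad \sum_i\tau(D_iB_iD_i^T)\le P_R,\qquad B_i=I+\sum_kf_{ki}^2Q_k. \tag{8}$$
The rates are given by (4) with $H_kQ_kH_k^T$ in place of $P_kH_kH_k^*$.

Let $h_{\rm lin}(\mu)$ be the supremum of the weighted sum rate over all $n$, $D_i$ and $Q_k$. Let $h_{\rm ts}(\mu)\le h_{\rm lin}(\mu)$ be the supremum obtained by time sharing regions $\mathcal C^\star$ with different source and relay powers, subject to the average budgets. For $K=2$, Theorem 3 shows that this is time shared scalar AF.

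**Theorem 5.**

(a) *For $K=2$ and any number of relays, $h_{\rm lin}(\mu)\le h_{\rm ts}(\mu)+1/e+\log2$. This gap is less than 1.54 bits.*

(b) *For $K=N=3$, the difference $h_{\rm lin}(\mu)-h_{\rm ts}(\mu)$ is unbounded over channels, already with $n=2$.*

The proof is in Appendix A.5. Part (b) shows that the fixed power assumption in Theorem 1 cannot be removed just by adding time sharing.

## 5 Duality Relationships in Parallel Relay Networks

Channels in this section are real. By (2), orthogonal relaying turns the BC into a scalar degraded BC, and the relay power depends on the input only through its average power. Let $\mathcal C^{BC}(X)$ be the resulting capacity region, where $X$ is scaled so that $\sum_iX_{ii}(1+P_Rg_i^2)=P$.

**Theorem 6.** *For every $K$ and every such $X$,*
$$\mathcal C^{BC}(X)=\bigcup_{P_1+\dots+P_K=P}\mathcal P(s(\kappa X)),$$
*where, for each power split, $\kappa$ makes the MAC relay power equal to $P_R$. Consequently,*
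$$\bigcup_X\mathcal C^{BC}(X)=\bigcup_{P_1+\dots+P_K=P}\mathcal C^\star(P_1,\dots,P_K;P_R).$$
*The block lengths of Theorem 2 achieve this region, and scalar gains come within $\delta_{\mathbb R}$ of each of its weighted sum rates.*

For rank one $X$, the first identity is the duality of [1], [2]. The second identity expresses the BC region under orthogonal relaying as a union of the convex regions computed by (7).

For two users we also obtain a converse that covers every linear relay operation.

**Theorem 7.** *Consider the two user BC with average source power $P_R$ and average total relay power $P$. Every weighted sum rate achievable with linear relaying is at most $1/e+\log2$ above one achievable by time sharing scalar gains.*

Both theorems are proved in Appendix A.6.

## 6 Conclusion

At fixed source powers, the semidefinite relaxation of scalar AF is exactly the linear relaying capacity region of the real parallel relay MAC. The Hurwitz–Radon number determines the memory needed to attain it.

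Some questions remain. For complex channels with four or more users, we have a sharp worst case gap but not the exact region. Under unrestricted power control, we have not optimized the two user constant, and for three or more users the MAC and BC regions remain undetermined.

## A Appendix

### A.1 Proof of Theorem 1

**(a)** Put $Y=X/(1+\sum_i|g_i|^2X_{ii})$. Let $C_j$ be the diagonal matrix with entries $|g_i|^2+\mathbf 1_{i\in\mathcal G_j}b_i/\Gamma_j$. The map $X\mapsto Y$ sends $\mathcal X$ into the compact convex set
$$\mathcal Y=\{Y\succeq0:\ \operatorname{Tr}C_jY\le1\ \ \forall j\}.$$
Since the groups cover all relays, every $Y\in\mathcal Y$ has $\sum_i|g_i|^2Y_{ii}<1$. So the map is a rank preserving bijection, with inverse $X=Y/(1-\sum_i|g_i|^2Y_{ii})$.

The SNR $s_k=P_ka_k^TY\bar a_k$ is linear in $Y$. Concavity of the logarithm therefore makes $\mathcal C^\star$ convex, and it is clearly compact. For $J=1$, setting $Z=C_1^{1/2}YC_1^{1/2}$ gives (6).

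Now let $D_i$ be feasible. Put $E_i=\Omega^{-1/2}D_i$ and $Y_{il}=\tau(E_iE_l^*)$, so that $Y\succeq0$. Constraint (3) says that $\sum_i(C_j)_{ii}D_iD_i^*\preceq\Omega$. Conjugating by $\Omega^{-1/2}$ and applying $\tau$ shows that $Y\in\mathcal Y$.

Moreover, $\tau(\Omega^{-1/2}H_kH_k^*\Omega^{-1/2})=a_k^TY\bar a_k$. The inequality $\tau\log(I+A)\le\log(1+\tau A)$ for $A\succeq0$ now places (4) inside $\mathcal P(s)$. This one matrix $Y$ serves all subsets $S$.

**(b)** We use the standard rank reduction [18]. Fix a point of $\mathcal Y$. Among all $Y\in\mathcal Y$ with the same values of $s_1,\dots,s_K$ and of $\operatorname{Tr}C_jY$ for $j<J$, minimize $\operatorname{Tr}C_JY$. Take an extreme point $Y$ of the set of minimizers, and let $r'$ be its rank.

Suppose that $r'(r'+1)/2>K+J-1$. Then some nonzero symmetric $\Delta$ supported on the range of $Y$ is annihilated by all $K+J-1$ fixed functionals. Since $Y\pm\epsilon\Delta\succeq0$ for small $\epsilon$, minimality forces $\operatorname{Tr}C_J\Delta=0$. This contradicts extremality, so $r'\le r$.

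Apply orthogonal relaying with the corresponding $X$. By (2), constraint (3) holds and (4) equals $\mathcal P(s(X))$.

Over $\mathbb C$, the same reduction with Hermitian $\Delta$ gives $r'^2\le K+J-1$. We use this in Appendix A.3.

**(c)** Let $e_1,\dots,e_n$ be orthonormal eigenvectors of $\Omega$, and put $(X_m)_{il}=e_m^TD_iD_l^Te_m$. Each $X_m$ is positive semidefinite, and their average lies in $\mathcal X$. The $m$th eigenvalue of $\Omega$ is $1+\sum_ig_i^2(X_m)_{ii}$. Hadamard's inequality in this basis bounds (4) by the stated expression with $\theta_m=1/n$.

Conversely, block diagonal sums of orthogonal designs achieve the stated region for rational $\theta$. The general case follows by approximating $\theta$ and shrinking the $X_m$ slightly. ∎

### A.2 Proof of Theorem 2

Sufficiency is Theorem 1(b). For necessity let $r=\rho(n)+1$. We may take $K=r(r+1)/2$, since further users can be given zero gains.

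Choose $e_1,\dots,e_K\in\mathbb R^r$ such that the matrices $e_ke_k^T$ form a basis of the symmetric matrices and sum to $I$. For example, take the coordinate vectors and their pairwise sums, and multiply them by the inverse square root of the sum of their outer products.

Put $v_k=\sqrt k\,e_k$, $c_k=1/k$ and $c_{K+1}=0$. Choose the weights by
$$\sigma_j=\frac1r\sum_{k\le j}\|v_k\|^2,\qquad w_j=(c_j-c_{j+1})(1+\sigma_j)>0.$$
The choice $Z=I/r$ achieves the weighted sum rate $\frac12\sum_jw_j\log(1+\sigma_j)$.

Take any feasible relay matrices of size $n$, and let $T_j=\sum_{k\le j}U(v_k)U(v_k)^T$. Strict concavity gives
$$\tau\log(I+T_j)\le\log(1+\sigma_j)+\frac{\tau T_j-\sigma_j}{1+\sigma_j},$$
with equality only if $T_j=\sigma_jI$. The correction terms satisfy
$$\sum_jw_j\frac{\tau T_j-\sigma_j}{1+\sigma_j}=\sum_k\Big(\tau\big(U(e_k)U(e_k)^T\big)-\frac{\|e_k\|^2}r\Big)=\tau\Big(\sum_iU_iU_i^T\Big)-1\le0.$$

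To match the rate of $Z=I/r$, we therefore need $T_j=\sigma_jI$ for all $j$. This means $U(e_k)U(e_k)^T=\|e_k\|^2I/r$ for all $k$. Because the $e_ke_k^T$ span the symmetric matrices, the $r$ matrices $\sqrt r\,U_i$ would then satisfy (1). This is impossible, as $r>\rho(n)$.

The feasible relay matrices form a compact set, so $h_n(\mu)<h^\star(\mu)$. ∎

### A.3 Proof of Theorem 3

For $K\le2$ over $\mathbb R$ and $K\le3$ over $\mathbb C$, the rank reduction in Appendix A.1 gives rank at most one. Hence $\mathcal C_1=\mathcal C^\star$, which is convex. It remains to give a counterexample with one more user in each field.

*Real channels.* Let $v_k=(\cos\frac{2\pi k}3,\sin\frac{2\pi k}3)$ for $k=1,2,3$. Every unit vector $u$ gives $\sum_ks_k=3/2$. By cyclic symmetry, the convex hull of $\mathcal C_1$ contains the point $R_k=\frac16\log\frac52$.

To lie in $\mathcal C_1$, this point requires $s_k\ge(5/2)^{1/3}-1>1/4$ for every $k$. But $u$ is within $30^\circ$ of a normal to some $v_k$, so $\min_ks_k\le1/4$.

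*Complex channels.* Let $t_1,\dots,t_4$ be the vertices of a regular tetrahedron on the unit sphere. Using the Bloch representation of $\mathbb C^2$, choose $v_k$ so that $s_k=(1+t_k\cdot m)/4$, where the unit vector $m\in\mathbb R^3$ represents $u$. Then $\sum_ks_k=1$. By symmetry, the convex hull of $\mathcal C_1$ contains the point $R_k=\frac14\log2$.

This point requires $s_k\ge2^{1/4}-1>1/6$ for every $k$, and hence $t_k\cdot m>-1/3$ for every $k$. These inequalities describe the interior of the tetrahedron, which contains no unit vector. ∎

### A.4 Proof of Theorem 4

**Part (a).** For a standard Gaussian $z\in\mathbb F$, we have $\mathbb E\log|z|^2=-\delta_{\mathbb F}/\eta$. Let $Z$ be optimal in (7) with $\operatorname{Tr}Z=1$. Let $\xi$ be Gaussian with covariance $Z$, and put $u=\xi/\|\xi\|$.

For $A\succ0$, the form $\xi^*A\xi$ is distributed as $\sum_l\lambda_l|z_l|^2$, with $\lambda_l\ge0$ and $\sum_l\lambda_l=\operatorname{Tr}AZ$. Concavity gives
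$$\mathbb E\log\xi^*A\xi\ge\log\operatorname{Tr}AZ-\delta_{\mathbb F}/\eta.$$
Also $\mathbb E\log\|\xi\|^2\le0$. Taking $A=I+M_j$, we obtain
$$\mathbb E\log(1+u^*M_ju)\ge\log(1+\operatorname{Tr}M_jZ)-\delta_{\mathbb F}/\eta.$$
Sum with the weights $w_j$, whose total is one. Some realization of $u$ does at least as well as the mean, which proves (a).

The complex case of (b) needs an inequality that is uniform in the matrix size.

**Lemma 1.** *Let $G=\sum_iz_iA_i$, where the $z_i$ are independent standard complex Gaussians and the square matrices $A_i$ satisfy $\tau(\sum_iA_iA_i^*)\le1$. Then for every $\delta>0$,*
$$\mathbb E\,\tau\log(GG^*+\delta I)\le-\gamma+2\sqrt\delta.$$

*Proof.* For $x>0$ write $\mathsf R=(GG^*+xI)^{-1}$ and $\mathsf R'=(G^*G+xI)^{-1}$. These matrices have the same eigenvalues. Using $I-G^*\mathsf RG=x\mathsf R'$, direct differentiation gives
$$\partial_s\partial_{\bar s}\,\tau\log\big((G+sA)(G+sA)^*+xI\big)\big|_{s=0}=x\,\tau(A\mathsf R'A^*\mathsf R). \tag{9}$$
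We combine (9) with the heat equation. For $x>0$ all derivatives grow at most polynomially, so differentiation under expectations is justified.

*Step 1.* Suppose first that $\sum_iA_iA_i^*=\sum_iA_i^*A_i=I$. Let $F(x)=\mathbb E\tau\log(GG^*+xI)$ and $m=F'=\mathbb E\tau\mathsf R$. Differentiating $\mathbb E\tau\log(tGG^*+xI)$ at $t=1$, both directly and by the heat equation, gives
$$1-xm=x\,\mathbb E\sum_i\tau(A_i\mathsf R'A_i^*\mathsf R)\le x\,\mathbb E\tau(\mathsf R^2)=-xm'.$$
Here we used $\tau(A\mathsf R'A^*\mathsf R)\le\frac12\tau(A\mathsf R'^2A^*)+\frac12\tau(\mathsf RAA^*\mathsf R)$.

Equality holds for the functions $F_0,m_0$ that belong to the scalar $G=z$. Hence $e^{-x}(m-m_0)$ is nonincreasing. It vanishes at infinity, so $m\ge m_0$. Since $F-F_0$ also vanishes at infinity, $F\le F_0$. Letting $x\downarrow0$ yields $\mathbb E\tau\log GG^*\le-\gamma$.

*Step 2.* We reduce to Step 1 by operator scaling, as in [19]. For general $G$, put $G_t=G+\sqrt tW$, where $W$ is independent of $G$ and has independent complex Gaussian entries of variance $1/n$.

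Fix $\epsilon>0$. Minimize $\mathbb E\tau(\tilde G\tilde G^*)$ over $\tilde G=SG_\epsilon T$ with $|\det S|=|\det T|=1$. The objective is at least $\epsilon\,\tau(SS^*)\tau(TT^*)$, and both traces are at least one. So a minimum $c\in(0,1+\epsilon]$ is attained.

At the minimum, $\mathbb E\tilde G\tilde G^*=\mathbb E\tilde G^*\tilde G=cI$. Otherwise, by the arithmetic-geometric mean inequality, a further scaling would lower the objective. Step 1 applied to $\tilde G/\sqrt c$ gives
$$\mathbb E\tau\log G_\epsilon G_\epsilon^*\le\epsilon-\gamma.$$

*Step 3.* We compare the added noise with the regularizer, in the spirit of [20]. Let $\Phi(t,x)=\mathbb E\tau\log(G_tG_t^*+xI)$ and $m=\partial_x\Phi$. Summing (9) over the entries of $W$ gives
$$\partial_t\Phi=x\,\mathbb E(\tau\mathsf R)^2\ge xm^2,$$
where $\mathsf R$ is now formed from $G_t$. Along the curve $x(t)=\delta(1-t/\epsilon)^2$,
$$\frac{d\Phi}{dt}\ge xm^2+x'm\ge-\frac{x'^2}{4x}=-\frac\delta{\epsilon^2}.$$
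Integrate and let $t\uparrow\epsilon$. Since $\Phi$ increases in $x$, Step 2 gives $\Phi(0,\delta)\le\epsilon-\gamma+\delta/\epsilon$. Now take $\epsilon=\sqrt\delta$. ∎

**A family of channels.** Given vectors $e_1,\dots,e_K\in\mathbb F^N$ of norm at most one and a number $L\ge2$, put
$$v_k=L^{k/2}e_k,\qquad w_j=\frac1K,\qquad \epsilon=\frac1{L-1},\qquad \ell=\frac{K+1}2\log L.$$
For feasible relay matrices, $\|U(e)\|\le\|e\|$. The matrix $L^{-j}\big(I+\sum_{k\le j}U(v_k)U(v_k)^*\big)$ therefore lies between $U(e_j)U(e_j)^*$ and $U(e_j)U(e_j)^*+\epsilon I$. So the largest weighted sum rate $h$ in (5) satisfies
$$\frac1K\sum_j\tau\log U(e_j)U(e_j)^*\le\frac h\eta-\ell\le\frac1K\sum_j\tau\log\big(U(e_j)U(e_j)^*+\epsilon I\big). \tag{10}$$

**Part (b).** Take the $e_j$ to be unit vectors. Then $Z=I/N$ gives $h^\star/\eta-\ell\ge-\log N$.

The functions $e\mapsto\tau\log(U(e)U(e)^*+\epsilon I)$ on the unit sphere are $2/\epsilon$-Lipschitz for all $n$ and $U$. Choose the $e_j$ so that their empirical distributions converge to the uniform one as $K\to\infty$. Then the right side of (10) converges, uniformly in $n$ and $U$, to
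$$I_\epsilon(U)=\mathbb E_e\,\tau\log(U(e)U(e)^*+\epsilon I).$$
Write a standard Gaussian vector in $\mathbb F^N$ as $z=\|z\|e$, with $\|z\|$ and $e$ independent.

Over $\mathbb R$ with $n=1$, rotation invariance bounds $I_\epsilon(U)$ by its value at any one unit vector $u$. As $\epsilon\downarrow0$, this value tends to $-\gamma-\log2-\mathbb E\log\|z\|^2$.

Over $\mathbb C$, use $\log(a+\epsilon)\le\log(a+\delta/\|z\|^2)+\epsilon\|z\|^2/\delta$ for $a\ge0$, and apply Lemma 1 to $G=U(z)$. For every $n$ and $U$,
$$I_\epsilon(U)\le-\gamma+2\sqrt\delta-\mathbb E\log\|z\|^2+\epsilon N/\delta.$$
Let $\epsilon\downarrow0$ and then $\delta\downarrow0$.

In both fields, $\mathbb E\log\|z\|^2-\log N\to0$ as $N\to\infty$. The gaps therefore approach $\delta_{\mathbb F}$. With (a), this proves (b).

**Part (c).** For $\delta>\delta_{\mathbb F}$, solve the convex program (7) to sufficient accuracy from below and subtract $\delta_{\mathbb F}$.

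For hardness we use the $q=0$ case of the $2\to q$ norm theorem of Ebrahimnejad, Nagda and Oveis Gharan [17]. In logarithmic form it states the following. Given $e_1,\dots,e_K\in\mathbb F^N$, let
$$\Lambda=\max_{\|u\|=1}\frac1K\sum_k\log|e_k^Tu|^2.$$
For each fixed $c<\delta_{\mathbb F}/\eta$, it is NP-hard to find a number in $[\Lambda-c,\Lambda]$.

We may assume that the $e_k$ are rational and nonzero, with norm at most one. Some integer $q\in[1,KN]$ makes $(1,q,\dots,q^{N-1})$ nonorthogonal to every $e_k$. Normalizing this vector gives a unit vector $\xi$ with $|e_k^T\xi|\ge\beta$ for all $k$, where $\log(1/\beta)$ is polynomial in the input size.

Fix a small rational $t>0$, and let $s$ be a real Cauchy variable of scale $t$. The Poisson formula gives
$$\mathbb E\log|s-\omega|^2=\log\big((\operatorname{Re}\omega)^2+(|\operatorname{Im}\omega|+t)^2\big),$$
which lies between $\log(|\omega|^2+t^2)$ and $2\log(|\omega|+t)$.

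For a unit vector $u$, we have $\|u+s\xi\|^2=|s-\omega|^2$ for some $\omega$ with $|\omega|=1$. Taking expectations in
$$\frac1K\sum_k\log|e_k^T(u+s\xi)|^2\le\Lambda+\log\|u+s\xi\|^2$$
therefore yields
$$\frac1K\sum_k\log(|e_k^Tu|^2+t^2\beta^2)\le\Lambda+2t.$$
Choose an integer $L\ge1+(t\beta)^{-2}$ with polynomially many bits. Then (10) gives $\Lambda\le h_1/\eta-\ell\le\Lambda+2t$.

To obtain rational channel data, take $f_{ki}=(e_k)_i$, $P_k=L^k$, $g_i=1$ and $P_R=\max_ib_i/t$. The normalized vectors are $L^{k/2}\Theta e_k$, where $\Theta$ is diagonal with $(1+t)^{-1/2}\le\Theta_{ii}\le1$. This lowers $h_1$ by at most $t$.

An algorithm with error $\delta<\delta_{\mathbb F}$ would thus approximate $\Lambda$ from below within $\delta/\eta+4t$. For small $t$, this is less than $\delta_{\mathbb F}/\eta$. ∎

### A.5 Proof of Theorem 5

**Part (a).** Assume $\mu_1=1\ge\mu_2$. Let $F_1$ and $F_{12}$ be the bounds on $R_1$ and $R_1+R_2$ for given $D_i$ and $Q_k$. The weighted sum rate is $(1-\mu_2)F_1+\mu_2F_{12}$. We will use $\log^+x\le x/e$ repeatedly.

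Choose the input basis so that $Q_2=\operatorname{diag}(q_1,\dots,q_n)$ with $q_1\le\dots\le q_n$. We time share equally among $n$ modes. Mode $m$ has source powers $(P_1,q_m)$ and relay power $P_R$, so the average budgets are met.

With $c_i=1+P_Rg_i^2$, the normalized vectors of mode $m$ have squared norms
$$\alpha_m=\sum_i\frac{P_Rg_i^2P_1f_{1i}^2}{c_i+P_1f_{1i}^2+q_mf_{2i}^2},\qquad \beta_m=\sum_i\frac{P_Rg_i^2q_mf_{2i}^2}{c_i+P_1f_{1i}^2+q_mf_{2i}^2}.$$

*Step 1: eliminating the relay matrices.* Put $\Psi=\sum_iD_iB_iD_i^T/P_R$ and $\Omega'=\Omega+(\Psi-I)_+$. Since $\Omega\succeq I$ and $\tau\Psi\le1$,
$$\tau\log\Omega'-\tau\log\Omega\le\tau\log\big(I+(\Psi-I)_+\big)\le1/e.$$
So replacing $\Omega$ by $\Omega'$ lowers each $2F_S$ by at most $1/e$.

Let $K_i=B_i/P_R+g_i^2I$. Then $\sum_iD_iK_iD_i^T=\Psi+\Omega-I\preceq\Omega'$, so
$$V=\Omega'^{-1/2}\big[D_1K_1^{1/2},\dots,D_NK_N^{1/2}\big]$$
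is a contraction. Let $W_k$ be the column of blocks $g_if_{ki}K_i^{-1/2}Q_k^{1/2}$. Then $\Omega'^{-1/2}H_kQ_k^{1/2}=VW_k$.

With $W_S=[W_k]_{k\in S}$ and eigenvalues in decreasing order, it follows that
$$2F_S\le\frac1e+\frac1n\sum_{m=1}^n\log\big(1+\lambda_m(W_S^TW_S)\big). \tag{11}$$

*Step 2: user 1.* Put $A_i=c_iI+f_{2i}^2Q_2$, and let $\phi(Y)=Y(I+Y)^{-1}$, which is operator monotone. Then
$$W_1^TW_1=\sum_iP_Rg_i^2\,\phi\big(f_{1i}^2Q_1^{1/2}A_i^{-1}Q_1^{1/2}\big).$$

Define $E=\max(I,Q_1/P_1)^{1/2}$ through the eigenvalues of $Q_1$. Factor the contraction $(Q_1/P_1)^{1/2}E^{-1}$ as $TO$, with $T$ lower triangular and $O$ orthogonal. Setting $L=OE$ gives $Q_1^{1/2}=\sqrt{P_1}\,TL$. Here $T$ is a contraction, all singular values of $L$ are at least one, and $\tau\log L^TL\le1/e$. (If $Q_1=0$, take $T=0$ and $L=I$.)

Each $A_i^{-1}$ is diagonal with nonincreasing entries. It is therefore a nonnegative combination of projections $\Pi$ onto initial sets of coordinates. Triangularity gives $\Pi T=\Pi T\Pi$, so $T^T\Pi T\preceq\Pi$. Thus $T^TA_i^{-1}T\preceq A_i^{-1}$ for all $i$ simultaneously.

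Also, for $Y\succeq0$,
$$\phi(L^TYL)=L^TY^{1/2}\big(I+Y^{1/2}LL^TY^{1/2}\big)^{-1}Y^{1/2}L\preceq L^T\phi(Y)L.$$
Apply this with $Y=P_1f_{1i}^2A_i^{-1}$ and sum over $i$. We get $I+W_1^TW_1\preceq L^T(I+\operatorname{diag}\alpha)L$. By (11),
$$2F_1\le\frac2e+\frac1n\sum_m\log(1+\alpha_m). \tag{12}$$

*Step 3: the sum rate.* Put
$$\psi_k(q)=\sum_i\frac{P_Rg_i^2f_{ki}^2q}{c_i+f_{ki}^2q}.$$
Dropping the other user's covariance from $K_i$ gives $W_k^TW_k\preceq\psi_k(Q_k)$. Hence
$$W_{12}^TW_{12}\preceq2\,\operatorname{diag}\big(\psi_1(Q_1),\psi_2(Q_2)\big).$$

We have $\psi_1(q)\le\psi_1(P_1)\max(1,q/P_1)$. Among the $n$ largest eigenvalues on the right, replace those from the first block by $2\psi_1(P_1)$. This lowers the sum in (11) by at most $n/e$. Assign the replaced eigenvalues to the indices $m$ that are unused in the second block.

Since $y/(c_i+y)$ increases in $y$, we have $\max(\psi_1(P_1),\psi_2(q_m))\le\alpha_m+\beta_m$. Therefore
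$$2F_{12}\le\frac2e+\frac1n\sum_m\log\big(1+2(\alpha_m+\beta_m)\big). \tag{13}$$

*Step 4: comparison.* In mode $m$, take $Z=\frac12\sum_kv_kv_k^T/\|v_k\|^2$, omitting zero vectors. This gives $s_1\ge\alpha_m/2$ and $s_2\ge\beta_m/2$. By (12) and (13), each of $F_1$ and $F_{12}$ exceeds the corresponding time shared bound by at most $\frac12(2/e+\log4)=1/e+\log2$. This proves (a).

**Part (b).** Let $t\ge1$, $P_k=P_R=1$ and $\mu=(\frac12,1,1)$. The nonzero gains are
$$f_{11}^2=g_1^2=t^2,\qquad f_{12}^2=f_{13}^2=t^3,\qquad f_{22}^2=f_{33}^2=g_2^2=g_3^2=t.$$

Use $n=2$. User 1 sends in slot 1, and users 2 and 3 send in slot 2, each with unit power. The relays act as follows, each with power $1/2$:

- Relay 1 forwards input slot 1 in output slot 1.
- Relay 2 forwards input slot 2 in output slot 1.
- Relay 3 forwards input slot 2 in output slot 2.

Output slot 1 carries users 1 and 2 at SNRs of order $t^2$ and $t$. Output slot 2 carries user 3 at an SNR of order $t$. Each user achieves the rate $\frac14\log t-O(1)$, so $h_{\rm lin}\ge\frac58\log t-O(1)$.

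Now consider any mode with powers $p_1,p_2,p_3,p_R$ and Gram matrix $X$. Put $\pi=1+p_1+p_2+p_3+p_R$. The relay constraint and the Cauchy–Schwarz inequality give
$$s_2+s_3\le tp_R,\qquad s_1\le3(p_1t^2+tp_R).$$

If $p_1<1/t$, then $1+\sum_ks_k\le5\pi t$. The weighted rate is at most $\frac12\log(5\pi t)$.

If $p_1\ge1/t$, then $X_{22},X_{33}\le p_R/t^2$, so $s_2+s_3\le\pi^2$. Also $1+\sum_ks_k\le5\pi t^2$. The weighted rate is
$$\tfrac12(R_1+R_2+R_3)+\tfrac12(R_2+R_3)\le\tfrac14\log(5\pi t^2)+\tfrac14\log(2\pi^2).$$

In both cases the weighted rate is at most $\frac12\log t+\log\pi+1$. The average of $\pi$ over the modes is at most 5, so $h_{\rm ts}\le\frac12\log t+O(1)$. Let $t\to\infty$. ∎

### A.6 Proof of Theorems 6 and 7

For Theorem 6, put $m_k=\sum_iX_{ii}(1+P_Rg_i^2+Pf_{ki}^2)>0$. Substituting the relay power constraint shows that BC receiver $k$ has the full power SNR
$$\sigma_k=\frac{PP_R\,a_k^TXa_k}{m_k}.$$
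The same substitution on the MAC gives
$$s_k(\kappa X)=\frac{P_kP_R\,a_k^TXa_k}{\sum_l(P_l/P)m_l}=\theta_k\sigma_k,\qquad \theta_k=\frac{P_km_k}{\sum_lP_lm_l}.$$
As the power split varies, $\theta$ ranges over all probability vectors.

The scalar MAC-BC duality [21] states that the Gaussian BC with SNRs $\sigma_k$ has capacity region $\bigcup_\theta\mathcal P(\theta_1\sigma_1,\dots,\theta_K\sigma_K)$. This proves the first identity.

Scaling $X$ up cannot reduce any $s_k$, so taking the union over $X$ proves the second identity. The remaining claims follow by applying the rank reduction and Theorem 4(a) to each power split.

For Theorem 7, fix the relay matrices and the average input covariance of a code. We use two known results.

- Under a covariance constraint, the capacity region of the Gaussian vector BC is the convex hull of the dirty paper rate vectors [22]. So the weighted sum rate is at most that of a dirty paper vector satisfying both power constraints.
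- By the per hop duality of [4], [5], every dirty paper vector of the relay BC with powers $(P_R,P)$ is achievable on the dual MAC with total source power $P$ and relay power $P_R$. The dual uses the relay matrices $\kappa D_i^T$ for some $\kappa>0$, and the transformation takes real matrices to real matrices.

Apply the proof of Theorem 5(a) to this MAC, with $P_k=\tau(Q_k)$. It gives scalar AF modes with source powers $(P_1,q_m)$ and relay power $P_R$ that lose at most $1/e+\log2$.

By Theorem 6, the rates of mode $m$ are achievable on a scalar AF BC with source power $P_R$ and relay power $P_1+q_m$. These relay powers average to at most $P$. ∎
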